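\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp Gehring--Hayman type theorems on complex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the Euclidean length of a Kobayashi geodesic $[x,y]$ in a bounded domain of $\C^n$. In an arbitrary $m$-convex domain this length is at most $C|x-y|^{1/m}$. If the boundary is $C^{1,\alpha}$-smooth, the exponent becomes $\max\{1/m,\alpha/(m-1)\}$, and this value is optimal for all $m$ and $\alpha$.

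We also prove the linear Gehring--Hayman inequality on every strongly pseudoconvex domain with $C^2$-smooth boundary, and we show that it fails on some convex domains of finite type with real analytic boundary.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic geodesic of the unit disc is at most half of a circle, so its Euclidean length is comparable to the distance between its end points. Gehring and Hayman \cite{GH} found the general form of this fact. Throughout, $L$ denotes Euclidean length.

\begin{thm}
There is $C>0$ such that, in any simply connected domain $\Omega\subsetneq\C$, the hyperbolic geodesic $[x,y]$ satisfies $L([x,y])\le C L(\gamma)$ for every curve $\gamma\subset\Omega$ from $x$ to $y$.
\end{thm}

Liu, Wang and Zhou \cite{LWZ} began the study of estimates
\begin{equation}\label{GH}
L([x,y])\le C|x-y|^{\theta}
\end{equation}
for Kobayashi geodesics in $\C^n$, $n\ge2$. They obtained every $\theta<1/(12m^2-8m)$ on $m$-convex domains with Dini-smooth boundary, and every $\theta<1/16$ on strongly pseudoconvex domains with $C^2$-smooth boundary. Nikolov and \"Okten \cite{NO} reached the exponents $1/m$ and $1/2$ up to a logarithm, which Liu, Pu and Wang \cite{LPW} removed. For domains of finite type in $\C^2$ see \cite{LiPW}. Recently Guo and Wang \cite{GW} obtained $\theta=1/m$ without smoothness when the $m$-convex domain is Gromov hyperbolic. They also showed that in this setting the exponent $1/m$ for \emph{quasi-geodesics} characterizes $m$-convexity. A larger exponent must therefore come from exact minimality.

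Kosi\'nski, Nikolov and Thomas \cite{KNT} proved \eqref{GH} with $\theta=1$ on strongly pseudoconvex domains with $C^{2,\varepsilon}$-smooth boundary. They asked whether the regularity can be lowered, and whether finite type suffices. We shall see that the answers are yes and no, respectively.

We start with $m$-convex domains; definitions are given in Section 2. Gromov hyperbolicity is not assumed, and $[x,y]$ stands for any Kobayashi geodesic from $x$ to $y$.

\begin{thm}\label{convex}
Let $\Omega\subset\C^n$ $(n\ge2)$ be a bounded $m$-convex domain. Then \eqref{GH} holds for all $x,y\in\Omega$, with $C=C(\Omega)$ and
\begin{enumerate}
\item $\theta=1/m$, with no assumption on $\partial\Omega$;
\item $\theta=\alpha/(m-1)$, if $\partial\Omega$ is $C^{1,\alpha}$-smooth, $0<\alpha\le1$;
\item $\theta=2/m$, if $\partial\Omega$ is real analytic.
\end{enumerate}
\end{thm}

In particular, the linear inequality holds on $2$-convex domains with $C^{1,1}$-smooth boundary. Next we obtain it on all the strongly pseudoconvex domains considered in \cite{LWZ}.

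\begin{thm}\label{spc}
Let $\Omega\subset\C^n$ $(n\ge2)$ be a bounded strongly pseudoconvex domain with $C^2$-smooth boundary. Then there is $C>0$ such that
\[L([x,y])\le C|x-y|,\qquad x,y\in\Omega.\]
\end{thm}

Finite type cannot replace strong pseudoconvexity here.

\begin{thm}\label{ft}
Let $n\ge3$ and let $m\ge4$ be even. There is a bounded $m$-convex domain in $\C^n$, of finite type $m$ and with real analytic boundary, on which \eqref{GH} fails for every $\theta>2/(m-1)$.
\end{thm}

Our last result shows that parts (1) and (2) of Theorem \ref{convex} are sharp.

\begin{thm}\label{sharp}
Let $n\ge2$, $m\ge2$ and $1-1/m\le\beta<\min\{2,m-1\}$. There is a bounded $m$-convex domain in $\C^n$ on which \eqref{GH} fails for every $\theta>\beta/(m-1)$. Its boundary is $C^{1,\beta}$-smooth if $\beta\le1$, and $C^2$-smooth if $\beta>1$.
\end{thm}

Since no exponent can exceed $1$, Theorems \ref{convex} and \ref{sharp} give the following.

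\begin{cor}
The largest exponent for which \eqref{GH} holds on all bounded $m$-convex domains of a given boundary regularity is
\begin{enumerate}
\item $1/m$, for arbitrary or for Dini-smooth boundaries;
\item $\max\{1/m,\alpha/(m-1)\}$, for $C^{1,\alpha}$-smooth boundaries;
\item $1/(m-1)$, for $C^2$-smooth boundaries.
\end{enumerate}
\end{cor}

\begin{rmk}
We do not determine the best exponent beyond $C^2$-smoothness. For real analytic boundaries, $n\ge3$ and even $m\ge4$, our results place it between $2/m$ and $2/(m-1)$. We also leave open whether $\theta=1$ is admissible for smooth domains of finite type in $\C^2$.
\end{rmk}

Part (1) of Theorem \ref{convex} rests on the dual map of a complex geodesic. For the other upper bounds, we first estimate the Kobayashi distance from above with leading constant exactly $1$. It follows that supporting affine functions are almost isometric along a geodesic. The Herglotz formula and convexity then force the geodesic to be almost an affine image of a circular arc.

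The paper is arranged as follows. Section 2 collects the background. Theorem \ref{convex} is proved in Section 3 and Theorem \ref{spc} in Section 4. Section 5 contains the examples.

\section{Preliminaries}

\subsection{Notation}
We write $\D$ for the unit disc, $\HH$ for the upper half-plane, and $z\cdot w=\sum z_jw_j$. For a domain $\Omega$, $\delta(z)$ is the distance from $z$ to $\partial\Omega$, and $\delta(z;v)$ is the distance from $z$ to $\partial\Omega\cap(z+\C v)$. The constants implied by $\lesssim$ and $\asymp$ may depend on the domain, but not on points or curves. The length of a curve with respect to a seminorm $N$ is $L_N$.

\subsection{$m$-convex domains and strongly pseudoconvex domains}
\begin{defn}[\cite{Me}]
A bounded convex domain $\Omega\subset\C^n$ is \emph{$m$-convex} if $\delta(z;v)\lesssim\delta(z)^{1/m}$ for all $z\in\Omega$ and $v\ne0$.
\end{defn}
An equivalent condition is
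\begin{equation}\label{mc}
T+\overline\D V\subset\overline\Omega\quad\Longrightarrow\quad |V|\lesssim\delta(T)^{1/m}.
\end{equation}
As $n\ge2$, an inscribed ball touching $\partial\Omega$ shows that $m\ge2$. A bounded $C^2$-smooth domain is \emph{strongly convex} if its principal curvatures are positive; such a domain is $2$-convex.

\begin{thm}[Forn\ae ss, {\cite[Theorem 9]{Fo}}]\label{emb}
Let $\Omega$ be a bounded strongly pseudoconvex domain with $C^2$-smooth boundary. There are a neighborhood $U$ of $\overline\Omega$, a holomorphic embedding $\Psi:U\to\C^{n'}$ and a bounded strongly convex $C^2$-smooth domain $G\subset\C^{n'}$ such that $\Psi(\Omega)\subset G$, $\Psi(U\setminus\overline\Omega)\cap\overline G=\emptyset$, and $\Psi$ is transversal to $\partial G$.
\end{thm}

\subsection{Kobayashi metrics}
Let $k_\Omega$ be the Kobayashi metric and $K_\Omega$ its integrated distance, normalized by
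\[\cosh K_\HH(a,b)=\frac{|a-\bar b|}{2\sqrt{\im a\,\im b}}.\]
A \emph{geodesic} is an isometric image of an interval, and a \emph{complex geodesic} is a holomorphic isometric map $\D\to\Omega$. On a bounded domain $|z-w|\lesssim K_\Omega(z,w)$. On a convex domain $k_\Omega(z;v)\ge|v|/(2\delta(z;v))$, see \cite{Gr}. On a bounded Dini-smooth domain, by \cite[Corollary 8]{NA},
\begin{equation}\label{NA}
K_\Omega(x,y)\le\log\Big(1+\frac{C|x-y|}{\sqrt{\delta(x)\delta(y)}}\Big).
\end{equation}

Let $\ell$ be a complex affine function, $\kappa>0$, and $q(z)=\im\ell(z)-\kappa|z-z_0|^2$ with $q(z_0)>0$. Then $Q=\{q>0\}$ is a ball, and the usual formulas for the ball read
\begin{equation}\label{ball}
\cosh K_Q(z_0,z)=\frac{|\ell(z)-\overline{\ell(z_0)}|}{2\sqrt{q(z_0)q(z)}},\qquad
k_Q(z_0;v)^2=\frac{|d\ell(v)|^2}{4q(z_0)^2}+\frac{\kappa|v|^2}{q(z_0)}.
\end{equation}

The next theorem is due to Lempert \cite{Le} and Royden--Wong; see \cite[Section 2.6]{Ab}.

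\begin{thm}\label{lem}
Any two points of a bounded convex domain $\Omega$ lie on a complex geodesic. For every complex geodesic $\varphi$ there are $\tilde\varphi\in H^1(\D,\C^n)$ and a holomorphic $F:\Omega\to\D$ with $F\circ\varphi=\mathrm{id}$, such that the functions $g_z=(\varphi-z)\cdot\tilde\varphi$ satisfy $g_z(F(z))=0$ and $\re(\bar\zeta g_z(\zeta))>0$ for all $z\in\Omega$ and almost all $\zeta\in\partial\D$.
\end{thm}

For $\chi\in\operatorname{Aut}\D$, the data of $\varphi\circ\chi$ are $(\tilde\varphi\circ\chi)/\chi'$ and $\chi^{-1}\circ F$.

\subsection{Defining functions}
Let $\rho$ be a $C^1$ defining function of a bounded domain $\Omega$, and put $d=-\rho$, so that $d\asymp\delta$ on $\Omega$. For $x,y\in\Omega$ set
\begin{gather*}
\ell_x(z)=-i\big(\rho(x)+2\,\partial\rho(x)\cdot(z-x)\big),\qquad A=A(x,y)=\re\ell_x(y),\\
\hat\ell_y=\ell_y+A,\qquad \tau_0(x,y)=\big|A+i(d(x)+d(y))\big|.
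\end{gather*}
Thus $\ell_x(x)=id(x)$, and $\im\ell_x$ is the first order Taylor polynomial of $d$ at $x$. If $\rho\in C^{1,\alpha}$ and $r=|x-y|$, then
\begin{equation}\label{taylor}
|d(z)-\im\ell_x(z)|\le C_0|z-x|^{1+\alpha},\qquad
|\hat\ell_y(z)-\ell_x(z)|\lesssim r^\alpha(r+|z-y|).
\end{equation}
After changing $\rho$ away from $\overline\Omega$, these hold for all $z\in\C^n$, with $\Omega=\{d>0\}$.

If $\rho$ is convex, then $\im\ell_x\ge d$ on $\overline\Omega$. For a convex $C^{1,\alpha}$-smooth domain, a convex $C^{1,\alpha}$ defining function is $\mu^2-1$, where $\mu$ is the Minkowski gauge about an interior point.

\subsection{Hyperbolic segments}
Let $c:[0,S]\to\HH$ be the hyperbolic segment from $a$ to $b\neq a$, parametrized by Euclidean arc length, and let $h=\im c$. It lies on a half circle or a vertical line. Hence $|c(\sigma)-a|\asymp\sigma$, and $h$ is concave, $1$-Lipschitz and at least $\frac2\pi\min\{\sigma,S-\sigma\}$. It follows that
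\begin{equation}\label{arc}
\begin{gathered}
h(\sigma)\asymp\im a+\sigma\ \text{ on }[0,\tfrac23S],\qquad h\asymp|a-\bar b|\ \text{ on }[\tfrac13S,\tfrac23S],\\
\int_0^Sh\,d\sigma\asymp S|a-\bar b|.
\end{gathered}
\end{equation}
Also $\re c'/h$ is constant, so it equals $\re(b-a)/\int_0^Sh\,d\sigma$.

\section{$m$-convex domains}

Geodesics in these domains need not be assumed unique, nor contained in a complex geodesic; the proofs below apply to all of them.

\subsection{Arbitrary boundaries}

\begin{proof}[Proof of Theorem \ref{convex}(1)]
Fix $o\in\Omega$ and let $R$ be the diameter of $\Omega$. Take a complex geodesic with $\varphi(a)=x$, $\varphi(b)=y$, $-1<a<b<1$, together with the data of Theorem \ref{lem}. Put $w=F(o)$. After a hyperbolic translation, we may assume that $0$ is the point of $[a,b]$ hyperbolically closest to $w$. Then $t\re w\le0$, and so $|1-\bar wt|\ge1$, for $t\in[a,b]$.

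For $z\in\Omega$ write
\[g_z(\zeta)=(\zeta-F(z))(1-\overline{F(z)}\zeta)f_z(\zeta),\qquad f_z\in H^1.\]
Apply the positivity in Theorem \ref{lem} to all points of the ball of radius $\delta(z)$ about $z$. Almost everywhere on $\partial\D$ we get
\begin{equation}\label{dual}
\delta(z)|\tilde\varphi|\le|1-\overline{F(z)}\zeta|^2\re f_z,\qquad |1-\overline{F(z)}\zeta|^2|f_z|\le R|\tilde\varphi|.
\end{equation}
In particular $\re f_z>0$ in $\D$.

Since $F$ does not increase distances and preserves that of $x$ and $y$, it maps $[x,y]$ isometrically onto $[a,b]$. We parametrize $[x,y]$ as $\gamma$ with $F(\gamma(t))=t$. We claim that, after multiplying $\tilde\varphi$ by a positive constant,
\begin{equation}\label{norm}
f_{\gamma(t)}(t)=\frac1{1-t^2},\qquad a\le t\le b.
\end{equation}
Given $t>a$, choose a complex geodesic $\psi$ with $\psi(a)=x$ and $\psi(t)=\gamma(t)$. Then $F\circ\psi=\mathrm{id}$, so $(\varphi-\psi)\cdot\tilde\varphi=0$ and $g_z=(\psi-z)\cdot\tilde\varphi$ for all $z$. For real $s$, the $H^1$ function $\zeta^{-1}(\psi(\zeta)-\psi(e^{is}\zeta))\cdot\tilde\varphi(\zeta)$ thus has nonnegative real part on $\partial\D$, hence in $\D$. Dividing by $|s|$ and letting $s\to0^\pm$, we see that $\psi'\cdot\tilde\varphi$ is real, hence constant. Therefore $g_{\gamma(t)}'(t)=g_x'(a)>0$, which proves the claim.

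By \eqref{dual}, on $\partial\D$ we have
\[\delta(\gamma(t))\Big|\frac{(1-\bar w\zeta)^2f_o}{(1-t\zeta)^2}\Big|\le R\re f_{\gamma(t)}.\]
Taking Poisson integrals at $t$ and using \eqref{norm}, we obtain
\[\delta(\gamma(t))\lesssim\frac{1-|t|}{|f_o(t)|}.\]
Next, \eqref{dual} gives $\re f_o\ge\delta(o)|f_o|/R$. So $|\arg f_o|\le(1-\kappa)\pi/2$ in $\D$ for some $\kappa=\kappa(\Omega)\in(0,1)$, and the Schwarz lemma yields $|f_o(t)|\gtrsim|f_o(0)|(1-|t|)^{1-\kappa}$.

It remains to bound $|f_o(0)|$ from below. By \eqref{dual}, $|\tilde\varphi(0)|\lesssim|f_o(0)|$. By \eqref{norm} and Harnack's inequality, $\re f_x(0)$ and $\re f_y(0)$ are at least $1/4$. Hence
\[\re\big((y-x)\cdot\tilde\varphi(0)\big)=\re\big(bf_y(0)-af_x(0)\big)\ge\frac{b-a}4 .\]
Altogether, $\delta(\gamma(t))\lesssim(1-|t|)^\kappa|x-y|/(b-a)$. The lower bound for $k_\Omega$ and $m$-convexity give $|\gamma'(t)|\lesssim\delta(\gamma(t))^{1/m}/(1-|t|)$ almost everywhere. Since $a\le0\le b$,
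\[L(\gamma)\lesssim\Big(\frac{|x-y|}{b-a}\Big)^{1/m}\int_a^b(1-|t|)^{\kappa/m-1}dt\lesssim|x-y|^{1/m}.\qedhere\]
\end{proof}

\subsection{An upper bound for the distance}
The next lemma needs no convexity. Comparison with inscribed balls is a familiar device (compare \cite{NT}); what matters here is the coefficient $1$ in front of $\tau_0$.

\begin{lemma}\label{ub}
Let $\Omega$ be a bounded domain with a $C^{1,\alpha}$ defining function $\rho$. Then
\[2\sqrt{d(x)d(y)}\cosh K_\Omega(x,y)\le\tau_0(x,y)+C|x-y|^{1+\alpha},\qquad x,y\in\Omega.\]
\end{lemma}

\begin{proof}
Put $r=|x-y|>0$, $E=r^{1+\alpha}$ and $\tau_0=\tau_0(x,y)$, and fix a small $\varepsilon>0$. We use the inequality $t^{1+\alpha}\le\eta^{1+\alpha}+\eta^{\alpha-1}t^2$ for $t,\eta>0$.

\textbf{Case 1}: $E\le\varepsilon\tau_0$ and $\min\{d(x),d(y)\}\ge\tau_0/8$.
Let
\[q(z)=\im\ell_x(z)-C_0E-C_0r^{\alpha-1}|z-x|^2.\]
By \eqref{taylor}, $Q=\{q>0\}\subset\Omega$, $q(x)=d(x)-C_0E$ and $q(y)\ge d(y)-3C_0E$. So \eqref{ball} bounds the left-hand side by $(\tau_0+3C_0E)(1+CE/\tau_0)$, as required.

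\textbf{Case 2}: $E\le\varepsilon\tau_0$ and $\min\{d(x),d(y)\}<\tau_0/8$.
Put $a=id(x)$ and $b=A+id(y)$. Then $|a-\bar b|=\tau_0$ and $|a-b|^2=\tau_0^2-4d(x)d(y)\ge\tau_0^2/2$. Let $c$ be the segment from $a$ to $b$, and $c_*=c(S/2)$. Parametrize the complex line through $x,y$ by $z(\zeta)$, where $\ell_x(z(\zeta))=\zeta$. Since $\ell_x(y)=b+O(E)$, we have $|z'|\asymp r/\tau_0$.

For $\sigma\le S/2$ put $z_0=z(c(\sigma))$, $h=h(\sigma)$ and $\eta=rh/\tau_0$. By \eqref{arc}, $|z_0-x|\lesssim\eta$. So, for a large fixed $C_1$,
\[\{\im\ell_x(z)-C_1\eta^{1+\alpha}-C_1\eta^{\alpha-1}|z-z_0|^2>0\}\subset\Omega.\]
As $\eta^{1+\alpha}/h=(E/\tau_0)(h/\tau_0)^\alpha$ is small, \eqref{ball} gives
\[k_\Omega(z_0;z')\le\frac1{2h}\Big(1+C\frac E{\tau_0}\Big(\frac h{\tau_0}\Big)^\alpha\Big).\]
Integrating and using $h\gtrsim\sigma$, we find for $w=z(c_*)$ that
\[K_\Omega(x,w)\le K_\HH(a,c_*)+CE/\tau_0.\]

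We have $\hat\ell_y(y)=b$ and $\hat\ell_y(x)=a+O(E)$. The same argument gives $K_\Omega(y,w')\le K_\HH(b,c_*)+CE/\tau_0$, where $w'$ is the point of the line with $\hat\ell_y(w')=c_*$. By \eqref{taylor}, $w'=z(c_*+O(E))$, and $z$ maps the disc $|\zeta-c_*|<\frac12\im c_*$ into $\Omega$. Hence $K_\Omega(w,w')\lesssim E/\tau_0$. Thus $K_\Omega(x,y)\le K_\HH(a,b)+CE/\tau_0$, which implies the assertion.

\textbf{Case 3}: $E>\varepsilon\tau_0$.
It suffices to prove $\sqrt{d(x)d(y)}\,e^{K_\Omega(x,y)}\lesssim E$. If $r$ is bounded below, this follows from \eqref{NA}. Otherwise $d(x)\lesssim E$ is small, and we put
\[w=x-\frac{8E}\varepsilon\,\frac{\nabla\rho(x)}{|\nabla\rho(x)|^2}.\]
Then $4E/\varepsilon\le d(w)\lesssim E$ and $|w-x|,|w-y|\le2r$. So the pairs $(x,w)$ and $(y,w)$ fall under Case 1 or 2. By \eqref{taylor}, $\tau_0(x,w)$ and $\tau_0(y,w)$ are $O(E)$. Hence $e^{K_\Omega(x,w)}\lesssim\sqrt{E/d(x)}$ and $e^{K_\Omega(y,w)}\lesssim\sqrt{E/d(y)}$. Multiplying these finishes the proof.
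\end{proof}

\subsection{A monotone quantity}\label{mono}
In this subsection and the next, $\Omega$ is a bounded convex domain with a convex $C^1$ defining function $\rho$. We fix a curve $\gamma:[0,K]\to\Omega$ from $x$ to $y$, with $K>0$ and
\begin{equation}\label{lip}
K_\Omega(\gamma(s),\gamma(t))\le|s-t|.
\end{equation}
Put
\[\tau=2\sqrt{d(x)d(y)}\cosh K,\qquad \Lambda=\max_\gamma|\hat\ell_y-\ell_x|.\]
The maps $\ell_x,\ell_y:\Omega\to\HH$ show that $K\ge\frac12|\log(d(x)/d(y))|$, that is, $\tau\ge d(x)+d(y)$. So there is a real $B$ with
\[B^2+(d(x)+d(y))^2=\tau^2,\qquad AB\ge0.\]
The points $a=id(x)$ and $b=B+id(y)$ satisfy $K_\HH(a,b)=K$ and $|a-\bar b|=\tau$. Let $c:[0,S]\to\HH$ be the segment joining them. We reparametrize $\gamma$ on $[0,S]$ so that
\[K_\Omega(\gamma(\sigma_1),\gamma(\sigma_2))\le K_\HH(c(\sigma_1),c(\sigma_2)).\]
Then $\gamma$ is Lipschitz. For $\ell=\ell_x$ or $\hat\ell_y$ define
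\[\Phi(\sigma)=\frac1{h(\sigma)}\re\Big[\big(\ell(\gamma(\sigma))-c(\sigma)\big)\overline{c'(\sigma)}\Big],\]
and call these two functions $\Phi_x$ and $\Phi_y$.

\begin{lemma}\label{pick}
Let $\sigma_1<\sigma_2$ and $c_j=c(\sigma_j)$. There is a holomorphic $\psi:\HH\to\Omega$ with $\psi(c_j)=\gamma(\sigma_j)$. For any such $\psi$,
\begin{equation}\label{energy}
\Phi(\sigma_1)-\Phi(\sigma_2)=\frac{|c_1-c_2||c_1-\bar c_2|}\pi\int_\R\frac{\im\ell(\psi(s))}{|s-c_1|^2|s-c_2|^2}\,ds\ge0.
\end{equation}
Moreover, for every $\sigma$,
\begin{multline}\label{sum}
\big(\Phi_x(0)-\Phi_x(\sigma)\big)+\big(\Phi_y(\sigma)-\Phi_y(S)\big)\\
=\frac{\re\big[(\hat\ell_y-\ell_x)(\gamma(\sigma))\overline{c'(\sigma)}\big]}{h(\sigma)}+\frac{(B-A)B}{\int_0^Sh}.
\end{multline}
\end{lemma}

\begin{proof}
The map $\psi$ exists by Theorem \ref{lem}. The function $g=\ell\circ\psi:\HH\to\HH$ is bounded. With $h_j=\im c_j$, its Herglotz representation gives the Pick-type identity
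\[\frac{\im g(c_1)}{h_1}+\frac{\im g(c_2)}{h_2}-2\re\frac{g(c_2)-g(c_1)}{c_2-c_1}
=\frac1\pi\int_\R\Big|\frac1{s-c_1}-\frac1{s-\bar c_2}\Big|^2\im g(s)\,ds.\]
The left-hand side is unchanged if we subtract the identity map from $g$. Put $t=|c_1-c_2|/|c_1-\bar c_2|$. The unit tangents of the segment satisfy
\[-\frac i{h_1}+\frac2{c_2-c_1}=\frac{\overline{c'(\sigma_1)}}{th_1},\qquad
-\frac i{h_2}-\frac2{c_2-c_1}=-\frac{\overline{c'(\sigma_2)}}{th_2},\]
as one sees by mapping $\HH$ to $\D$ with $(\zeta-c_j)/(\zeta-\bar c_j)$. So the left-hand side equals $(\Phi(\sigma_1)-\Phi(\sigma_2))/t$, and \eqref{energy} follows.

Finally, $\Phi_x(0)=0$ and $\Phi_y(S)=(A-B)\re c'(S)/h(S)=(A-B)B/\int_0^Sh$. This gives \eqref{sum}.
\end{proof}

\subsection{The length estimate}
Let $N$ be a seminorm on $\C^n$, and let $\omega(e)=\kappa_1e^{1/m_1}+\kappa_2e^{1/m_2}$ with $\kappa_j\ge0$ and $m_j\ge2$. We assume that, for both $\ell=\ell_x$ and $\ell=\hat\ell_y$,
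\begin{equation}\label{adm}
T+\overline\D V\subset\overline\Omega\quad\Longrightarrow\quad N(V)\le\omega(\im\ell(T)).
\end{equation}
In this subsection the implied constants depend only on $m_1,m_2$. For a holomorphic $\psi:\HH\to\overline\Omega$ and $\zeta\in\HH$, put
\[e_\psi(\zeta)=(\im\zeta)^3\int_\R\frac{\im\ell(\psi(s))}{|s-\zeta|^4}\,ds .\]
The next lemma is a higher order variant of the classical use of the Fej\'er kernel to find affine discs in a convex set.

\begin{lemma}\label{discs}
Let $\psi,\psi_1,\psi_2:\HH\to\overline\Omega$ be holomorphic, $\zeta\in\HH$ and $h=\im\zeta$.
\begin{enumerate}
\item $h^2N(\psi''(\zeta))\lesssim\omega(e_\psi(\zeta))$.
\item If $\psi_1(\zeta)=\psi_2(\zeta)$, then $hN(\psi_1'(\zeta)-\psi_2'(\zeta))\lesssim\omega(e_{\psi_1}(\zeta)+e_{\psi_2}(\zeta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $|\lambda|\le1$, the function
\[\frac{2h^3}\pi\Big(\frac1{|s-\zeta|^4}+\re\frac\lambda{(s-\zeta)^4}\Big)\]
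is a probability density on $\R$. By Cauchy's formula, the corresponding mean of $\psi$ is $T+\frac i3\lambda h^3\psi'''(\zeta)$, where $T$ is the mean for $\lambda=0$. All these means lie in $\overline\Omega$, and $\im\ell(T)=\frac2\pi e_\psi(\zeta)$. So \eqref{adm} gives $h^3N(\psi'''(\zeta))\lesssim\omega(e_\psi(\zeta))$.

For $t\ge h$ and $\zeta_t=\re\zeta+it$ we have $e_\psi(\zeta_t)\le(t/h)^3e_\psi(\zeta)$. Also $\psi''(\zeta_t)\to0$ as $t\to\infty$. Hence
\[N(\psi''(\zeta))\lesssim\omega(e_\psi(\zeta))\int_h^\infty t^{-3}(t/h)^{3/2}dt\lesssim h^{-2}\omega(e_\psi(\zeta)).\]

(2) Let $J(s)=(s-\zeta)/(s-\bar\zeta)$ and $\xi=\psi_2-\psi_1$. For $|\lambda|=1$ the map
\[\psi^\lambda=\tfrac12(\psi_1+\psi_2)+\tfrac14(\lambda J+\bar\lambda/J)\,\xi\]
is bounded and holomorphic. On $\R$ it is a convex combination of $\psi_1$ and $\psi_2$. So it maps $\HH$ into $\overline\Omega$, and $e_{\psi^\lambda}\le e_{\psi_1}+e_{\psi_2}$. The mean over $\lambda$ of $\bar\lambda(\psi^\lambda)''(\zeta)$ is $\frac14(J\xi)''(\zeta)=\xi'(\zeta)/(4ih)$. Now apply (1).
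\end{proof}

\begin{proposition}\label{main}
Assume \eqref{lip} and \eqref{adm}, and suppose that $\tau\le\tau_0(x,y)+E$ with $E\ge0$. Then
\[L_N(\gamma)\lesssim N(y-x)+\omega(E+\Lambda).\]
\end{proposition}

\begin{proof}
Put $D=(E+\Lambda)/S$. Since $AB\ge0$,
\[(B-A)B\le(B^2-A^2)_+=(\tau^2-\tau_0^2)_+\le2\tau E.\]
On the middle third of $[0,S]$ we have $h\asymp\tau\gtrsim S$. So \eqref{arc} and Lemma \ref{pick} give
\begin{equation}\label{def}
\Phi_x(0)-\Phi_x(\tfrac23S)\lesssim D,\qquad \Phi_y(\tfrac13S)-\Phi_y(S)\lesssim D.
\end{equation}
We compare $\gamma'$ with the slopes
\[p(\sigma)=\frac{\gamma(\sigma)-x}{c(\sigma)-a},\qquad \tilde p(\sigma)=\frac{\gamma(\sigma)-y}{c(\sigma)-b},\]
and put $w=N(\gamma'-c'p)$ and $\tilde w=N(\gamma'-c'\tilde p)$. We claim that
\begin{equation}\label{w}
\int_0^{2S/3}w\,d\sigma+\int_{S/3}^S\tilde w\,d\sigma\lesssim\omega(DS).
\end{equation}
By symmetry we only treat $w$, using $\ell=\ell_x$. We write the integrals for $\omega(e)=e^{1/m}$; for a sum of two powers they are taken term by term.

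Fix $0<\sigma<\frac23S$ at which $\gamma$ is differentiable, and put $h=h(\sigma)$. Take $\psi$ as in Lemma \ref{pick} for the parameters $0$ and $\sigma$. For $t\le\sigma$ and $s\in\R$, \eqref{arc} gives
\[|s-a|\lesssim|s-c(t)|,\qquad |s-c(\sigma)|\lesssim\frac h{h(t)}|s-c(t)|.\]
Thus \eqref{energy} and \eqref{def} imply
\[e_\psi(c(t))\lesssim h(t)^3\Big(\frac h{h(t)}\Big)^2\frac D{\sigma h}=\frac{h(t)hD}\sigma .\]
Now $\gamma(\sigma)-x-(c(\sigma)-a)\psi'(c(\sigma))=-\int(\zeta-a)\psi''(\zeta)\,d\zeta$, the integral being taken along $c|_{[0,\sigma]}$. By Lemma \ref{discs}(1) and \eqref{arc},
\[N\big(p(\sigma)-\psi'(c(\sigma))\big)\lesssim\frac1\sigma\Big(\frac{hD}\sigma\Big)^{1/m}\int_0^\sigma t\,h(t)^{1/m-2}dt\lesssim\frac1h\Big(\frac{h^2D}\sigma\Big)^{1/m}.\]

Next take $\psi_\varepsilon$ as in Lemma \ref{pick} for the parameters $\sigma$ and $\sigma+\varepsilon$. These maps are uniformly bounded, so $\psi_\varepsilon'(c(\sigma))\to\gamma'(\sigma)/c'(\sigma)$ as $\varepsilon\to0$. By \eqref{energy}, $e_{\psi_\varepsilon}(c(\sigma))\to\frac\pi2h^2|\Phi_x'(\sigma)|$. Apply Lemma \ref{discs}(2) to $\psi$ and $\psi_\varepsilon$. Since $h\gtrsim\sigma$ and $m\ge2$, we get
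\[w(\sigma)\lesssim\sigma^{2/m-1}\big(|\Phi_x'(\sigma)|+D/\sigma\big)^{1/m}.\]
The function $\Phi_x$ is monotone, so \eqref{def} and H\"older's inequality yield
\[\int_0^{2S/3}w\lesssim D^{1/m}\Big(\int_0^S\sigma^{\frac{2-m}{m-1}}d\sigma\Big)^{\frac{m-1}m}+D^{1/m}\int_0^S\sigma^{\frac1m-1}d\sigma\lesssim(DS)^{1/m}.\]
This proves \eqref{w}.

By \eqref{w}, there is $\sigma_*\in[\frac13S,\frac23S]$ with $S\,N(p(\sigma_*)-\tilde p(\sigma_*))\lesssim\omega(DS)$. At this point
\[y-x=(b-a)p+(b-c)(\tilde p-p).\]
Hence $S\,N(p(\sigma_*))$ and $S\,N(\tilde p(\sigma_*))$ are $\lesssim N(y-x)+\omega(DS)$. Finally, $p'=(\gamma'-c'p)/(c-a)$, so $\sigma N(p')\lesssim w$. By Fubini's theorem,
\[\int_0^{\sigma_*}N(\gamma')\le\int_0^{\sigma_*}\big(w+\sigma N(p')\big)+S\,N(p(\sigma_*))\lesssim N(y-x)+\omega(DS).\]
The interval $[\sigma_*,S]$ is handled in the same way with $\tilde p$.
\end{proof}

\begin{cor}\label{holder}
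Let $\Omega$ be $m$-convex with a convex $C^{1,\alpha}$ defining function. If $\gamma$ satisfies \eqref{lip} and $\tau\le\tau_0(x,y)+E$, then
\[L(\gamma)\lesssim|x-y|^{\alpha/(m-1)}+E^{1/m}.\]
\end{cor}

\begin{proof}
Since $\delta\lesssim d\le\im\ell$, \eqref{mc} gives \eqref{adm} with $N=|\cdot|$ and $\omega(e)=Ce^{1/m}$. Put $r=|x-y|$. By \eqref{taylor}, $\Lambda\lesssim r^\alpha L(\gamma)$. So Proposition \ref{main} gives
\[L(\gamma)\lesssim r+E^{1/m}+(r^\alpha L(\gamma))^{1/m},\]
and Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(2)]
For a geodesic, Lemma \ref{ub} allows $E=C|x-y|^{1+\alpha}$ in Corollary \ref{holder}. It remains to note that $(1+\alpha)/m\ge\alpha/(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(3)]
By part (1) we may assume that $r=|x-y|$ is small. If $x$ lies in a fixed compact subset of $\Omega$, then $L([x,y])\lesssim K_\Omega(x,y)\lesssim r$. So let $x,y$ lie in a thin neighborhood of $\partial\Omega$, where $\rho=\mu^2-1$ is real analytic. Let $H_x$ be the real Hessian form of $\rho$ at $x$.

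A compact real analytic hypersurface contains no segment, so $\rho$ is strictly convex. Thus $f(z)=\im\ell_x(z)-d(z)$ is positive for $z\neq x$. By the \L ojasiewicz inequality, $f(z)\gtrsim|z-x|^M$ on $\overline\Omega$ for some integer $M\ge3$, uniformly in $x$. We claim that
\begin{equation}\label{hess}
H_x(z-x)\lesssim f(z)\le\im\ell_x(z),\qquad z\in\overline\Omega.
\end{equation}
Only small $|z-x|$ need attention. On $[0,1]$, the convex function $t\mapsto f(x+t(z-x))$ lies between $0$ and $f(z)$. Its Taylor polynomial of degree $M-1$ is therefore $O(f(z)+|z-x|^M)=O(f(z))$ there. So are the coefficients of this polynomial, and \eqref{hess} follows.

Suppose $T+\overline\D V\subset\overline\Omega$. Since $\sqrt{H_x}$ is a real seminorm, \eqref{hess} at $z=T\pm\lambda V$ gives $H_x(\lambda V)\lesssim\im\ell_x(T)$ for $|\lambda|=1$. Put $N(V)=|(\partial\rho(y)-\partial\rho(x))\cdot V|/r$. Taylor's formula and the Cauchy--Schwarz inequality for $H_x$ show that
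\[N(V)\lesssim\max_{|\lambda|=1}\sqrt{H_x(\lambda V)}+r|V|\lesssim(\im\ell_x(T))^{1/2}+r(\im\ell_x(T))^{1/m}.\]
The same holds with $y$ in place of $x$.

Apply Proposition \ref{main} to this $N$, with $E=Cr^2$. We have $N(y-x)\lesssim r$ and $\Lambda\lesssim r^2+rL_N(\gamma)$, so
\[\Lambda\lesssim r^2+r(r^2+\Lambda)^{1/2}+r^2(r^2+\Lambda)^{1/m}.\]
As $\Lambda\lesssim1$, this forces $\Lambda\lesssim r^2$. Proposition \ref{main} for the Euclidean norm now gives $L([x,y])\lesssim r^{2/m}$.
\end{proof}

\section{Strongly pseudoconvex domains}

Corollary \ref{holder} does not require $\gamma$ to be a geodesic. This lets us apply it after an embedding that need not be isometric.

\begin{proof}[Proof of Theorem \ref{spc}]
Take $\Psi$ and $G$ from Theorem \ref{emb}, and a convex $C^{1,1}$ defining function $\rho_G$ of $G$. By transversality, $\rho=\rho_G\circ\Psi$ is a $C^{1,1}$ defining function of $\Omega$. We mark the quantities attached to $G$ by a superscript. Put $r=|x-y|$. Then $d^G\circ\Psi=d$, and $\Psi(y)-\Psi(x)=d\Psi_x(y-x)+O(r^2)$. Therefore
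\[\tau_0^G(\Psi(x),\Psi(y))=\tau_0(x,y)+O(r^2).\]

Let $\gamma:[0,K]\to\Omega$ be a geodesic from $x$ to $y$, with $K=K_\Omega(x,y)$. The curve $\Psi\circ\gamma$ satisfies \eqref{lip} in $G$. Lemma \ref{ub}, applied in $\Omega$ with $\alpha=1$, gives
\[2\sqrt{d^G(\Psi(x))\,d^G(\Psi(y))}\cosh K\le\tau_0^G(\Psi(x),\Psi(y))+Cr^2.\]
Since $G$ is $2$-convex, Corollary \ref{holder} with $m=2$ and $\alpha=1$ yields
\[L(\Psi\circ\gamma)\lesssim|\Psi(x)-\Psi(y)|+r\lesssim r.\]
Finally $L(\gamma)\lesssim L(\Psi\circ\gamma)$, because $\Psi$ is an immersion near $\overline\Omega$.
\end{proof}

\begin{rmk}
The proof applies to the geodesics of any distance $\varrho$ with $K_G(\Psi(\cdot),\Psi(\cdot))\le\varrho\le K_\Omega$. By Theorem \ref{lem}, the inner Carath\'eodory distance of $\Omega$ is one of these.
\end{rmk}

\section{Examples}

In both examples we use Clarkson's inequality
\begin{equation}\label{cl}
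|w+v|^m+|w-v|^m-2|w|^m\ge2|v|^m,\qquad w,v\in\C,\ m\ge2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ft}]
Let $\varepsilon=1/100$ and $\Omega=\{\rho<0\}$, where
\begin{gather*}
P=|z_2|^2+\varepsilon\big(|z_2z_3|^2+\re(z_2^2\bar z_3)\big),\\
\rho=|z_1|^2+P+|z_3|^m+\sum_{j\ge4}|z_j|^2-1.
\end{gather*}
Since $P\ge|z_2|^2/2$, the set $\Omega$ is bounded and lies in $\{|z_3|<1\}$. On $\{|z_3|<2\}$, the second derivative of $P$ in a direction $V$ is at least
\[(2-4\varepsilon)|V_2|^2+2\varepsilon|z_2V_3|^2-20\varepsilon|V_2||z_2V_3|\ge(2-54\varepsilon)|V_2|^2\ge|V_2|^2 .\]
So $\Omega$ is convex with real analytic boundary. If $T\pm V\in\overline\Omega$, then by \eqref{cl}
\[|V|^m\lesssim\rho(T+V)+\rho(T-V)-2\rho(T)\lesssim\delta(T).\]
Thus $\Omega$ is $m$-convex. Its type is $m$, attained at $(1,0,\dots,0)$.

For small $r>0$, choose $M\in(-\frac12,0)$ with
\[\varepsilon r^2(1+2M)+mM^{m-1}=0,\]
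so that $|M|\asymp r^{2/(m-1)}$. Choose $c>0$ with $\rho(c,r,M,0,\dots,0)=0$, and put
\[\varphi(\zeta)=(c,\,r\zeta,\,M\zeta^2,\,0,\dots,0).\]
Then $\rho\circ\varphi$ is subharmonic, nonconstant and zero on $\partial\D$, so $\varphi(\D)\subset\Omega$. For $|\zeta|=1$, the choice of $M$ gives
\[\partial\rho(\varphi(\zeta))=(c,\,\kappa\bar\zeta,\,0,\dots,0),\qquad\kappa=r(1+\varepsilon M+\varepsilon M^2)>0.\]
By convexity, $\re[c(z_1-c)+\kappa\bar\zeta z_2-\kappa r]<0$ for all $z\in\Omega$ and $|\zeta|=1$. Hence
\[F(z)=\frac{\kappa z_2}{\kappa r+c(c-z_1)}\]
maps $\Omega$ into $\D$, and $F\circ\varphi=\mathrm{id}$. Therefore $\varphi([-\frac12,\frac12])$ is a geodesic. Its end points are at distance $r$, while its third coordinate shows that its length is at least $|M|/2\asymp r^{2/(m-1)}$.
\end{proof}

In the second example the boundary has a sequence of slightly rounded creases. A geodesic that crosses a crease gains by making a long detour along it.

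\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{Step 1}: \emph{the domain}.
Fix a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. Let $r_1=1/2$ and $r_{k+1}=r_k^{2m}$, and put
\[X(t)=\sum_kr_k^{1+\beta}\chi(t/r_k),\qquad W(w)=X(\re w)+|w|^m.\]
Then $0\le X''(t)\lesssim t^{\beta-1}$ for $t>0$. So $X$ is of class $C^{1,\beta}$ if $\beta\le1$, and of class $C^2$ if $\beta>1$. Moreover $X'(3r_k)\ge r_k^\beta$, and $0\le X'\lesssim r_k^\beta$ on $(-\infty,r_{k-1}]$. Let $\Omega=\{\rho<0\}$, where
\[\rho=-\im z_1+(|z_1|^2-1)_+^3+W(z_2)+\sum_{j\ge3}|z_j|^2 .\]
This is a bounded convex domain of the required smoothness.

To check \eqref{mc}, let $T+\overline\D V\subset\overline\Omega$. The mean of $\rho$ over the boundary circle exceeds $\rho(T)$ by at most $d(T)\lesssim\delta(T)$. Every summand of $\rho$ is convex, so \eqref{cl} gives $|V_j|^m\lesssim\delta(T)$ for $j\ge2$. Convexity also gives $2|\partial\rho(T)\cdot V|\le d(T)$, which bounds $V_1$ as required if $|\partial\rho/\partial z_1(T)|\ge1/4$. Otherwise $|T_1|-1\gtrsim1$. Then the Laplacian of $(|z_1|^2-1)_+^3$ is bounded below near $T_1$, and $|V_1|^2\lesssim\delta(T)$. Thus $\Omega$ is $m$-convex.

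\textbf{Step 2}: \emph{an analytic disc}.
We shall choose a large $R\ge8$, then a small $\eta\in(0,1)$, and then let $k\to\infty$. Put
\[r=r_k,\qquad M=\eta\,r^{\beta/(m-1)}.\]
The assumptions on $\beta$ give
\begin{equation}\label{sizes}
r=o(M),\qquad M=o(r_{k-1}),\qquad r^\beta M\le r,\qquad r^3=o(r^\beta M).
\end{equation}

The function $j_R(\zeta)=\zeta/(1+\zeta^2/R^2)$ maps the half-disc $\{|\zeta|<R\}\cap\HH$ conformally onto $\HH$. Let $q(\zeta)=j_R^{-1}(j_R(1)\zeta)$. Then $|q|\le R$, $q(\pm1)=\pm1$ and $q'(1)\ge1$. Also $q$ extends holomorphically to $|\zeta|<R/2$, where $|q(\zeta)|\le2|\zeta|$, and it is real on $[-R/2,R/2]$. Put
\[u=\tfrac32r(1+q)+iM(1-q^2),\]
so that $u(-1)=0$ and $u(1)=3r$. Let $g$ be holomorphic on $\HH$, with $\re g(i)=0$, such that $\im g$ is the Poisson integral of $v=W\circ u|_\R$. The H\"older norm of $v$ on the circle $\R\cup\{\infty\}$ tends to $0$ with $r$, so $|g|\le1/2$ for large $k$. Since $W\circ u$ is subharmonic, $\im g\ge W\circ u$. Therefore
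\[\psi(\zeta)=(r\zeta+g(\zeta),\,u(\zeta),\,0,\dots,0)\]
maps the half-disc of radius $1/(2r)$ into $\Omega\cap\{|z_1|<1\}$, and $d(\psi(\zeta))\ge r\im\zeta$.

We need two bounds on $v$. On $[-R/2,R/2]$ we have $\re u=\frac32r(1+q)$, while $|u|\lesssim MR^2$ everywhere. As $\beta\ge1/2$, the properties of $X$ give, with constants independent of $R$ and $\eta$,
\begin{equation}\label{v}
\begin{gathered}
\|v\|_{C^{1,1/2}[-2,2]}\lesssim r^{1+\beta}+M^m,\\
\int_{|s|\ge3/2}\frac{v}{s^4}\,ds\lesssim r^{1+\beta}R+\frac{r^\beta M}R+(MR^2)^m.
\end{gathered}
\end{equation}
In particular $g$ is $C^1$ up to $\R$ near $\pm1$. Since $\sup v\le C_Rr^\beta M$, we also have $|g(1)-g(-1)|\le C_Rr$.

\textbf{Step 3}: \emph{the gain}.
For small $t>0$ put $x=\psi(-1+it)$ and $y=\psi(1+it)$, so that $|x-y|\le C_Rr$. Let $\kappa=X'(3r)+m(3r)^{m-1}\asymp r^\beta$, and note that $\kappa\ge r^\beta$. The gradient of $W$ is $0$ at $0$ and $(\kappa,0)$ at $3r$. So, as $t\to0$,
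\begin{gather*}
d(x)/t\to\nu_-=r+\re g'(-1),\qquad d(y)/t\to\nu_+=r+\re g'(1)-2\kappa Mq'(1),\\
A(x,y)\to A_0=2r+\re(g(1)-g(-1)).
\end{gather*}
Thus $A_0-\nu_--\nu_+=2\kappa Mq'(1)+I(v)$, where
\[I(v)=\re\big[g(1)-g(-1)-g'(1)-g'(-1)\big]\]
is linear in $v$. Split $v$ by a smooth cutoff that equals $1$ on $[-\frac32,\frac32]$ and is supported in $(-2,2)$. On the inner part, $I$ is bounded by the $C^{1,1/2}$ norm, by Privalov's theorem. On the outer part, $I$ is integration against
\[\frac1\pi\Big(\frac2{s^2-1}-\frac1{(s-1)^2}-\frac1{(s+1)^2}\Big)=-\frac4{\pi(s^2-1)^2}.\]
Now \eqref{v} and $M^m=\eta^{m-1}r^\beta M$ give
\[A_0-\nu_--\nu_+\ge r^\beta M\Big(2-\frac CR-C_R\,\eta^{m-1}-o(1)\Big)\ge r^\beta M\]
for suitable $R,\eta$ and all large $k$. From now on $R$ and $\eta$ are fixed.

\textbf{Step 4}: \emph{the geodesic is long}.
Let $\gamma$ be any geodesic from $x$ to $y$, and use the notation of Subsection \ref{mono}. Computing the distance in the half-disc by means of $j_{1/(2r)}$, we find
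\[t\cosh K_\Omega(x,y)\le1+O(r^2)+o(1)\qquad(t\to0).\]
Hence $\limsup_{t\to0}\tau\le(\nu_-+\nu_+)(1+O(r^2))$. We have $0\le B\le\tau$ and $\nu_-+\nu_+\le A_0\lesssim r$. So Step 3 and \eqref{sizes} give $A-B\ge r^\beta M/2$ for large $k$ and small $t$.

The map $\ell_x:\Omega\to\HH$ shows that $\tau\ge A\sqrt{d(y)/\im\ell_x(y)}$. For fixed $k$ this is at least a constant times $\sqrt t$, whereas $d(x),d(y)=O(t)$. Thus $B\asymp\tau\asymp S$ for small $t$. The left-hand side of \eqref{sum} is nonnegative. Taking $\sigma=S/2$ there and using \eqref{arc}, we conclude that
\[r^\beta M\lesssim A-B\lesssim\Lambda.\]

On the other hand, $\hat\ell_y-\ell_x$ depends only on $z_2$. For small $t$ its derivative is $O(r^\beta)$ and its value at $y$ is $O(r^{1+\beta})$. So $\Lambda\lesssim r^\beta(r+L(\gamma))$. Since $r=o(M)$, it follows that
\[L(\gamma)\gtrsim M\asymp r_k^{\beta/(m-1)},\qquad\text{while}\quad|x-y|\lesssim r_k .\]
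Letting $k\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abate, \emph{Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.

\bibitem{Fo} J. E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. 98 (1976), 529--569.

\bibitem{GH} F. W. Gehring and W. K. Hayman, \emph{An inequality in the theory of conformal mapping}, J. Math. Pures Appl. (9) 41 (1962), 353--361.

\bibitem{Gr} I. Graham, \emph{Distortion theorems for holomorphic maps between convex domains in $\C^n$}, Complex Variables Theory Appl. 15 (1990), 37--42.

\bibitem{GW} C.-Y. Guo and H.-Y. Wang, \emph{Gromov hyperbolicity of the Kobayashi distance via uniform spaces}, arXiv:2612.10583.

\bibitem{KNT} \L. Kosi\'nski, N. Nikolov and P. J. Thomas, \emph{A Gehring--Hayman inequality for strongly pseudoconvex domains}, Int. Math. Res. Not. IMRN (2024), no. 11, 9165--9177.

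\bibitem{Le} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{LiPW} H. Li, X. Pu and H. Wang, \emph{The Gehring--Hayman type theorem on pseudoconvex domains of finite type in $\C^2$}, Ann. Mat. Pura Appl. (4) 203 (2024), 2785--2799.

\bibitem{LPW} J. Liu, X. Pu and H. Wang, \emph{Bi-H\"older extensions of quasi-isometries on pseudoconvex domains of finite type in $\C^2$}, J. Geom. Anal. 33 (2023), Paper No. 152.

\bibitem{LWZ} J. Liu, H. Wang and Q. Zhou, \emph{The Gehring--Hayman type theorems on complex domains}, arXiv:2005.02594.

\bibitem{Me} P. R. Mercer, \emph{Complex geodesics and iterates of holomorphic maps on convex domains in $\C^n$}, Trans. Amer. Math. Soc. 338 (1993), 201--211.

\bibitem{NA} N. Nikolov and L. Andreev, \emph{Estimates of the Kobayashi and quasi-hyperbolic distances}, Ann. Mat. Pura Appl. (4) 196 (2017), 43--50.

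\bibitem{NO} N. Nikolov and A. Y. \"Okten, \emph{Strongly Goldilocks domains, quantitative visibility, and applications}, arXiv:2206.08344.

\bibitem{NT} N. Nikolov and P. J. Thomas, \emph{Optimal bounds for the Kobayashi distance near $\mathcal C^2$-smooth boundary points}, arXiv:2506.06507.

\end{thebibliography}

\end{document}
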